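\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\diam}{diam}

\title{Connectivity at all scales under non-negative Bakry--\'Emery curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a connected locally finite simple graph with nonnegative Bakry--\'Emery curvature has no bottleneck at any scale: two disjoint finite vertex sets $A$ and $B$ are always joined by at least
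$\frac1{600}\min\{|A|/(1+\diam A),\,|B|/(1+\diam B)\}$
edge-disjoint paths. We also find the optimal lower bound $(\delta+1)/3$ for the vertex-connectivity in terms of the minimum degree $\delta$, and we classify the graphs attaining it. No upper bound on the degrees is assumed. To work in this generality, we show that a lower curvature bound by itself implies stochastic completeness. As a consequence, every connected locally finite simple graph whose curvature has a positive lower bound is finite.
\end{abstract}

\section{Introduction}

The curvature condition of Bakry and \'Emery \cite{BE,LY10} can be checked on a graph by inspecting balls of radius two. It is natural to ask how firmly such a local condition holds the whole graph together. Horn, Purcilly, and Stevens \cite{HPS} gave a first answer for the vertex-connectivity $\kappa_v(G)$. For the edge-connectivity $\kappa(G)$, the exact answer in terms of the minimum degree $\delta(G)$ is due to Chen, Koolen, and Liu and to Chen, Liu, and Yang, who also determined the infinite exceptions.

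\begin{theorem}[\cite{CKL,CLYang}]\label{thm:known}
A connected locally finite simple graph $G$ with nonnegative Bakry--\'Emery curvature satisfies $\kappa(G)\ge\delta(G)-1$. If $G$ is finite, then $\kappa(G)=\delta(G)$.
\end{theorem}

This result concerns the smallest cut of $G$. It leaves open whether two large or dense regions can be joined through a much thinner neck. In Riemannian geometry, the absence of necks is a basic effect of nonnegative Ricci curvature, of which the splitting theorem \cite{CG} is one expression. Our main result excludes necks in graphs, with an absolute constant.

For disjoint nonempty finite sets $A,B\subseteq V$, let $\kappa(A,B)$ be the least number of edges whose deletion separates $A$ from $B$. By Menger's theorem, it is also the largest number of edge-disjoint paths from $A$ to $B$. Diameters are measured in $G$.

\begin{theorem}\label{thm:main}
Let $G$ be a connected locally finite simple graph with nonnegative Bakry--\'Emery curvature. For all disjoint nonempty finite vertex sets $A$ and $B$,
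\[
\kappa(A,B)\ \ge\ \frac1{600}\min\left\{\frac{|A|}{1+\diam A},\ \frac{|B|}{1+\diam B}\right\}.
\]
\end{theorem}

The right-hand side depends neither on the degrees, nor on the distance from $A$ to $B$, nor on the part of $G$ between them. Equivalently, every cut with $k$ edges has a side in which all sets of diameter less than $r$ have at most $600kr$ vertices, for all $r$ simultaneously. At the smallest scale, the minimum degree is replaced by the degrees of the two vertices to be connected.

\begin{corollary}\label{cor:local}
In such a graph, any two distinct vertices $x,y$ are joined by at least $\min\{d(x),d(y)\}/1801$ edge-disjoint paths.
\end{corollary}

The constants are not optimal, so Theorem~\ref{thm:main} does not recover the exact values in Theorem~\ref{thm:known}. Its order of magnitude is optimal at every scale; see Section~\ref{sec:sharp}. For the vertex-connectivity we obtain an exact result. We write $CD(\infty,K)$ for the condition that the curvature is at least $K$.

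\begin{theorem}\label{thm:vertex}
Let $G$ be a connected locally finite simple graph that is not complete and satisfies $CD(\infty,K)$ for some $K\in\R$. Then
\[
\kappa_v(G)\ \ge\ \frac{\delta(G)+1}{3}+\frac{4K}{9}.
\]
For $K=0$, equality holds if and only if $G\cong P_{\Z}[K_m]$ for some $m\ge1$.
\end{theorem}

Here $P_{\Z}[K_m]$ consists of $m$-cliques indexed by $\Z$, with consecutive cliques completely joined. The earlier bound of \cite{HPS} is $(\delta(G)+2K+5)/8$.

Infinite graphs of nonnegative curvature can have unbounded degrees. Certain antitrees even have positive curvature at every vertex \cite{CLMP}. The heat semigroup method has so far required an additional hypothesis for such graphs, because the random walk might reach infinity in finite time. We show that this never happens.

\begin{theorem}\label{thm:complete}
Let $G$ be a connected locally finite simple graph satisfying $CD(\infty,K)$ for some $K\in\R$. Then $G$ is stochastically complete. If $K\ge0$, every bounded harmonic function on $G$ is constant. If $K>0$, then $G$ is finite.
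\end{theorem}

The last assertion is the Bonnet--Myers finiteness theorem with no side condition. Our method also shows that two ends force bounded degrees.

\begin{theorem}\label{thm:ends}
A connected locally finite simple graph with nonnegative Bakry--\'Emery curvature has at most two ends. If it has a cut with $k<\infty$ edges and two infinite sides, then every ball of radius $r$ has at most $4k(r+1)$ vertices. In particular, all degrees are less than $8k$.
\end{theorem}

To prove Theorem~\ref{thm:main}, we send a unit electric current from $A$ to $B$. By the Bochner inequality, the current is most intense next to $A$ or $B$. By the gradient estimate, a large intensity there must persist over a region as large as $A$ or $B$. This is impossible, since only one unit of current crosses each level of the potential. Thus every edge carries little current, and every cut has many edges.

\textbf{Related work.}
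Theorems~\ref{thm:known}, \ref{thm:main}, and \ref{thm:vertex} parallel the theorems of Mader \cite{Mader}, Coulhon and Saloff-Coste \cite{CSC}, and Watkins \cite{Watkins} on vertex-transitive graphs, whose proofs rely on symmetry. Under nonnegative curvature, the Buser inequality of \cite{KKRT} controls cuts by the spectral gap, which degenerates on long graphs. Volume doubling and Poincar\'e inequalities were recently proved for graphs of bounded degree, with constants depending on the degree \cite{GHH}; see also \cite{DLZ}.

Hua and Lin \cite{HuaLin} proved stochastic completeness under $CD(\infty,K)$, assuming that there are cutoff functions with small gradient. Keller and M\"unch \cite{KM} established gradient estimates without cutoff functions, but their finiteness theorem assumes stochastic completeness. Finiteness for bounded degrees is due to Liu, M\"unch, and Peyerimhoff \cite{LMP}, and the Liouville theorem for bounded degrees to Hua \cite{Hua}. To our knowledge, unconditional stochastic completeness was known only for birth--death chains and related symmetric graphs \cite{HMbd}, and for Ollivier curvature \cite{MW}. The use of harmonic functions to count ends goes back to Li and Tam \cite{LT}; for Ollivier curvature see \cite{HMsalami}.

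\section{Preliminaries}

All graphs $G=(V,E)$ are connected, locally finite, and simple. We write $N(x)$ for the set of neighbors of $x$, $d(x):=|N(x)|$, and $N_{\le r}(x)$ for the ball of radius $r$ about $x$. For $A\subseteq V$, let $N[A]$ be the set of vertices at distance at most one from $A$. Put
\[
\Delta f(x):=\sum_{y\sim x}(f(y)-f(x)),\qquad
\Gamma(f,g)(x):=\frac12\sum_{y\sim x}(f(y)-f(x))(g(y)-g(x)),
\]
and $\Gamma(f):=\Gamma(f,f)$. The form $\Gamma_2$ is defined by
\begin{equation}\label{eq:bochner}
\Delta\Gamma(f)=2\Gamma_2(f)+2\Gamma(f,\Delta f).
\end{equation}
The condition $CD(\infty,K)$ says that $\Gamma_2(f)\ge K\Gamma(f)$ on $V$ for all $f:V\to\R$. Nonnegative curvature means $CD(\infty,0)$. Expanding \eqref{eq:bochner} gives, when $f(x)=0$,
\begin{equation}\label{eq:expand}
4\Gamma_2(f)(x)=\sum_{y\sim x}\sum_{v\sim y}\bigl(f(v)-2f(y)\bigr)^2+2(\Delta f(x))^2-\sum_{y\sim x}\bigl(d(x)+d(y)\bigr)f(y)^2 .
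\end{equation}
At each vertex $x$, the map $f\mapsto\sqrt{\Gamma(f)(x)}$ is a seminorm, and $|f(y)-f(x)|\le\sqrt{2\Gamma(f)(x)}$ for $y\sim x$. With $\Box:=\partial_t-\Delta$, a time-dependent function $u$ satisfies
\begin{equation}\label{eq:box}
\Box(u^2)=2u\,\Box u-2\Gamma(u),\qquad \Box\Gamma(u)=2\Gamma(u,\Box u)-2\Gamma_2(u).
\end{equation}

Spaces $\ell^p$ and the pairing $\langle\cdot,\cdot\rangle$ refer to counting measure. Let
\[
\cE(f,g):=\sum_{xy\in E}(f(y)-f(x))(g(y)-g(x)),
\]
so that $\cE(f,f)=\sum_x\Gamma(f)(x)$. Let $\cD$ be the closure of the finitely supported functions in the norm $(\|f\|_2^2+\cE(f,f))^{1/2}$. Denote by $P_t$ the associated heat semigroup, and put $R_\alpha:=\int_0^\infty e^{-\alpha t}P_t\,dt$ for $\alpha>0$. We use the following standard facts, which need no assumption on curvature or degrees; see \cite{KLW}.

\begin{enumerate}[(P1)]
\item $P_t$ has a symmetric nonnegative kernel $p_t(x,y)$, and $P_t\one\le\one$. For bounded $f$, we have $\Box P_tf=0$, $P_tf\to f$ pointwise as $t\to0$, and $(\alpha-\Delta)R_\alpha f=f$.
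\item If $w\ge0$ and $\Box w\ge0$, then $w_t\ge P_tw_0$. If $w\ge0$ and $(\alpha-\Delta)w\ge g\ge0$, then $w\ge R_\alpha g$.
\item $P_t$ is strongly continuous on $\ell^2$ and on $\cD$. If $b\in\ell^2$, then $f=R_\alpha b$ lies in $\cD$ and $\cE(f,g)+\alpha\langle f,g\rangle=\langle b,g\rangle$ for all $g\in\cD$. The space $\cD$ is preserved by composition with $1$-Lipschitz functions vanishing at $0$.
\end{enumerate}
The graph is \emph{stochastically complete} if $P_t\one=\one$ for all $t>0$.

\begin{lemma}\label{lem:max}
Let $w:[0,T]\times V\to\R$ be continuous in $t$ and differentiable for $t>0$. Suppose that for each $\eta>0$ only finitely many $x$ satisfy $\max_t w(t,x)>\eta$. If $w(0,\cdot)\le0$, and $\Box w\le0$ wherever $w>0$, then $w\le0$.
\end{lemma}

\begin{proof}
Otherwise, for small $\eta>0$, the function $w-\eta t$ attains a positive maximum at some $(t,x)$ with $t>0$. At this point $\partial_tw\ge\eta$ and $\Delta w\le0$, a contradiction.
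\end{proof}

The finiteness hypothesis of Lemma~\ref{lem:max} holds whenever $w$ is bounded above by a continuous curve in $\ell^1$ or $\ell^2$, because compact subsets of these spaces vanish uniformly at infinity. In particular, it holds if $w\le C(u_t^2+\Gamma(u_t))$ for a continuous curve $u_t$ in $\cD$. This is why no cutoff functions are needed.

The next estimates are known; compare \cite{HuaLin,KM}. We prove them to make clear that stochastic completeness is not used.

\begin{lemma}\label{lem:grad}
Assume $CD(\infty,K)$, and put $\gamma(t):=2\int_0^te^{2Ks}\,ds$.
\begin{enumerate}[(i)]
\item For every bounded $f$, we have $\gamma(t)\Gamma(P_tf)\le P_t(f^2)-(P_tf)^2$.
\item If $K=0$ and $f\in\cD$, then $P_t(f^2)-(P_tf)^2\le2t\sup\Gamma(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u:=P_tf$. For (i), let $f$ first have finite support, and put $w:=u^2+\gamma\Gamma(u)-P_t(f^2)$. By \eqref{eq:box},
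$\Box w\le(\gamma'-2-2K\gamma)\Gamma(u)=0$.
Hence $w\le0$ by Lemma~\ref{lem:max}. The general case follows by restricting $f$ to finite sets and using dominated convergence.

For (ii), put $M^2:=\sup\Gamma(f)$. Lemma~\ref{lem:max}, applied to $\Gamma(u)-M^2$, gives $\Gamma(u)\le M^2$. Hence $w:=P_t(f^2)-u^2-2tM^2$ satisfies $\Box w=2\Gamma(u)-2M^2\le0$. Since $w\le P_t(f^2)$ and $f^2\in\ell^2$, the lemma applies again.
\end{proof}

\section{Proofs of the main results}

\subsection{Stochastic completeness and finiteness}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
To prove stochastic completeness, we may assume $K\le0$. Put
\[
\alpha:=1-2K,\qquad u:=\alpha R_\alpha\one,\qquad \psi:=\Gamma(u).
\]
Then $0\le u\le1$ and $\Delta u=\alpha(u-1)$. We show that $\psi=0$ by comparing $\psi$ with $u$ in two ways.

First, Lemma~\ref{lem:grad}(i) gives $\sqrt{\Gamma(P_t\one)}\le\gamma(t)^{-1/2}(P_t\one)^{1/4}$, since $P_t\one\le\one$. By the inequalities of Minkowski and H\"older,
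\[
\sqrt\psi\le\int_0^\infty\alpha e^{-\alpha t}\gamma(t)^{-1/2}(P_t\one)^{1/4}\,dt\le Cu^{1/4},
\qquad C:=\Bigl(\int_0^\infty\alpha e^{-\alpha t}\gamma(t)^{-2/3}\,dt\Bigr)^{3/4}.
\]
The constant $C$ is finite because $\gamma$ is increasing and $\gamma(t)\sim2t$ as $t\to0$. Thus $\psi^2\le C^4u$, and $s:=\sup\psi$ is finite.

Second, \eqref{eq:bochner} gives $\Delta\psi\ge2(K+\alpha)\psi\ge\alpha\psi$. So the nonnegative function $s-\psi$ satisfies $(\alpha-\Delta)(s-\psi)\ge\alpha s$, and (P2) yields $s-\psi\ge su$.

Together, these estimates give $s\psi^2\le C^4(s-\psi)$ on $V$. Along a sequence on which $\psi\to s$, we obtain $s=0$. Hence $u$ is constant, and $\Delta u=\alpha(u-1)$ forces $u=1$. Therefore $P_t\one=\one$ for all $t$.

Now let $K\ge0$, and let $f$ be harmonic with $|f|\le1$. Applying (P2) to $1\pm f$ gives $P_tf=f$. By Lemma~\ref{lem:grad}(i), $\Gamma(f)\le1/\gamma(t)\to0$ as $t\to\infty$, so $f$ is constant.

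Finally, let $K>0$. For $|g|\le1$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:grad}(i) give
\[
|\partial_tP_tg(x)|=|\Delta P_tg(x)|\le\sqrt{2d(x)/\gamma(t)}.
\]
The right-hand side is integrable at infinity and independent of $g$. Hence $p_t(x,\cdot)$ converges in $\ell^1$ to some $\pi_x$, which is a probability measure by stochastic completeness. Since $\Gamma(P_t\one_{\{y\}})\to0$, the value $\pi_x(y)$ does not depend on $x$. By symmetry, it does not depend on $y$. So $V$ carries a uniform probability measure, and is finite.
\end{proof}

\subsection{Potentials carrying unit current}

In this subsection and the next two, $G$ satisfies $CD(\infty,0)$. Then $\gamma(t)=2t$, and each $p_t(x,\cdot)$ is a probability measure. A random variable with values in $[0,H]$ has variance at most $H^2/4$. So Lemma~\ref{lem:grad}(i) gives
\begin{equation}\label{eq:lip}
|P_th(x)-P_th(y)|\le\frac{H\operatorname{dist}(x,y)}{2\sqrt t}\qquad\text{whenever }0\le h\le H.
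\end{equation}

For a compact interval $I$, let $\tau_I:\R\to I$ be the nearest-point projection. We say that $f:V\to\R$ is a \emph{unit potential} if
\[
\cE(f,\tau_I\circ f)\le|I|\qquad\text{for every compact interval }I.
\]
This says that at most one unit of current crosses each level of $f$. All terms of the sum on the left are nonnegative. By Fatou's lemma, a pointwise limit of unit potentials is therefore a unit potential.

If $f$ is a unit potential with $\Gamma(f)\le M^2$, then for all $a\in\R$ and $\ell\ge0$,
\begin{equation}\label{eq:slab}
\sum_{x:\ |f(x)-a|\le\ell}\Gamma(f)(x)\le2(\ell+\sqrt2M).
\end{equation}
Indeed, the left-hand side is at most the sum of $(f(x)-f(y))^2$ over the edges $xy$ meeting $\{|f-a|\le\ell\}$. At both endpoints of such an edge, $f$ takes values in $I=[a-\ell-\sqrt2M,\,a+\ell+\sqrt2M]$. So this sum is at most $\cE(f,\tau_I\circ f)$.

\begin{lemma}\label{lem:average}
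Let $f$ be a unit potential with $\Gamma(f)\le M^2$, where $M>0$. Let $z\in V$, $r\ge1$, and $t:=64r^2$. Suppose that $P_t\bigl((f-a)^2\bigr)(z)\le2tM^2$ for some $a\in\R$. Then every nonempty set $A\subseteq N_{\le r}(z)$ satisfies
\[
P_t\Gamma(f)(z)\le\frac{M^2}{8}+\frac{100Mr}{|A|}.
\]
\end{lemma}

\begin{proof}
Put $U:=\{|f-a|\le48Mr\}$ and $h:=\Gamma(f)\one_U$. By Chebyshev's inequality, $P_t\one_{V\setminus U}(z)\le1/18$, so
\[
P_t\Gamma(f)(z)\le P_th(z)+M^2/18.
\]
By \eqref{eq:slab}, $\|h\|_1\le100Mr$. Hence the average of $P_th$ over $A$ is at most $100Mr/|A|$. By \eqref{eq:lip}, $P_th(z)$ exceeds this average by at most $M^2/16$. Since $1/18+1/16<1/8$, the lemma follows.
\end{proof}

\subsection{Edge-disjoint paths}

Let $A$ and $B$ be as in Theorem~\ref{thm:main}. Put $r_A:=1+\diam A$ and $r_B:=1+\diam B$. By symmetry, we may assume $r_B\le r_A$. Set
\[
\rho:=\max\Bigl\{\frac{r_A}{|A|},\frac{r_B}{|B|}\Bigr\},\qquad
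b_A:=\frac{\one_A}{|A|},\qquad b_B:=\frac{\one_B}{|B|},\qquad b:=b_A-b_B.
\]

\begin{proposition}\label{prop:current}
For every $\eps>0$, the function $f:=R_\eps b$ satisfies $\sqrt{\Gamma(f)}\le400\rho$ on $V$.
\end{proposition}

\begin{proof}
We first check that $f$ is a unit potential. For a compact interval $I$, the function $g:=\tau_I\circ f-\tau_I(0)$ lies in $\cD$ and satisfies $fg\ge0$. By (P3),
\[
\cE(f,\tau_I\circ f)=\langle b,g\rangle-\eps\langle f,g\rangle\le\langle b_A,g\rangle-\langle b_B,g\rangle\le|I|.
\]

Since $\Gamma(f)\in\ell^1$, the function $\sqrt{\Gamma(f)}$ has a maximum $M$. Suppose, for a contradiction, that $M>400\rho$. We have $\Delta f=\eps f-b$, so \eqref{eq:bochner} gives $\Delta\Gamma(f)\ge2\eps\Gamma(f)$ outside $N[A\cup B]$. Therefore
\begin{equation}\label{eq:where}
M\text{ is attained in }N[A]\cup N[B].
\end{equation}

Put $T_A:=64r_A^2$, $T_B:=64r_B^2$, and $\theta:=\sqrt{3/8}$. If $z\in N[A]$, then $A\subseteq N_{\le r_A}(z)$, and similarly for $B$. By Lemma~\ref{lem:grad}(ii), the hypothesis of Lemma~\ref{lem:average} holds with $a=P_tf(z)$. Since $100M\rho<M^2/4$, we obtain
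\begin{equation}\label{eq:small}
P_{T_A}\Gamma(f)\le\theta^2M^2\ \text{ on }N[A],\qquad
P_{T_B}\Gamma(f)\le\theta^2M^2\ \text{ on }N[B].
\end{equation}

To pass from these averages to pointwise bounds, we switch off a part $g$ of the source $b$ and let the potential evolve. For $g\in\{b,b_A\}$, define
\[
f_t:=f-\int_0^te^{-\eps s}P_sg\,ds.
\]
This is a continuous curve in $\cD$, and $\Box f_t=-\eps f_t+b-g$. By \eqref{eq:box},
\begin{equation}\label{eq:forced}
\Box\Gamma(f_t)\le2\Gamma(f_t,b-g).
\end{equation}
Moreover, Lemma~\ref{lem:grad}(i) gives
\begin{equation}\label{eq:close}
\sqrt{\Gamma(f-f_t)}\le\int_0^t\frac{\|g\|_\infty}{\sqrt{2s}}\,ds=\sqrt{2t}\,\|g\|_\infty .
\end{equation}

\emph{Step 1: the terminal of smaller diameter.} Take $g=b$ and $0\le t\le T_B$. Since $r_B\le r_A$, we have $\|b\|_\infty\le\rho/r_B$, so the right-hand side of \eqref{eq:close} is at most $12\rho$. By \eqref{eq:forced} and Lemma~\ref{lem:max}, $\Gamma(f_t)\le P_t\Gamma(f)$. Taking $t=T_B$ and using \eqref{eq:small}, we find
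\begin{equation}\label{eq:atB}
\sqrt{\Gamma(f)}\le12\rho+\theta M\qquad\text{on }N[B].
\end{equation}

\emph{Step 2: the other terminal.} Take $g=b_A$ and $0\le t\le T_A$. Now $\|g\|_\infty\le\rho/r_A$, so the right-hand side of \eqref{eq:close} is again at most $12\rho$. Put $m:=24\rho+\theta M$ and
\[
w:=\Gamma(f_t)-m^2-P_t\Gamma(f).
\]
By \eqref{eq:atB} and \eqref{eq:close}, $w\le0$ on $N[B]$. Outside $N[B]$, the right-hand side of \eqref{eq:forced} vanishes, so $\Box w\le0$. Lemma~\ref{lem:max} gives $w\le0$ everywhere. Taking $t=T_A$ and using \eqref{eq:small}, we find
\begin{equation}\label{eq:atA}
\sqrt{\Gamma(f)}\le12\rho+\sqrt{m^2+\theta^2M^2}\le36\rho+\frac{\sqrt3}{2}M\qquad\text{on }N[A].
\end{equation}

Since $\rho<M/400$, the right-hand sides of \eqref{eq:atB} and \eqref{eq:atA} are both less than $0.96M$. This contradicts \eqref{eq:where}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
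Let $V=L\sqcup R$ with $A\subseteq L$ and $B\subseteq R$, and suppose that there are $k<\infty$ edges between $L$ and $R$. Then $\varphi:=-\Delta\one_L$ has finite support.

A bounded solution of $(\eps-\Delta)w=0$ vanishes. Indeed, if $|w|\le1$, then (P2) and Theorem~\ref{thm:complete} give $1\pm w\ge\eps R_\eps\one=1$. Consequently,
\[
\one_L=\eps R_\eps\one_L+R_\eps\varphi .
\]
Pair this identity with $b$, and put $f:=R_\eps b$. By the symmetry of $R_\eps$,
\[
1=\langle b,\eps R_\eps\one_L\rangle+\sum_{\substack{xy\in E\\x\in L,\ y\in R}}\bigl(f(x)-f(y)\bigr).
\]
By \eqref{eq:lip}, $|\langle b,P_t\one_L\rangle|\le\diam(A\cup B)/(2\sqrt t)$. So the first term tends to $0$ as $\eps\to0$. By Proposition~\ref{prop:current}, the second term is at most $400\sqrt2\,\rho k$. Hence $k\ge1/(600\rho)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Let $V=L\sqcup R$ be a cut with $k$ edges, where $x\in L$ and $y\in R$. The sets $A:=N_{\le1}(x)\cap L$ and $B:=N_{\le1}(y)\cap R$ have diameter at most two. Each has at least $\min\{d(x),d(y)\}-k$ vertices. By Theorem~\ref{thm:main}, $1800k\ge\min\{d(x),d(y)\}-k$.
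\end{proof}

\subsection{Ends}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Let $V=L\sqcup R$ be a cut with $k<\infty$ edges and two infinite sides. Choose sequences $x_n\in L$ and $y_n\in R$ that leave every finite set. The functions of finite energy modulo constants form a Hilbert space under $\cE$. So there are functions $f_n$ of finite energy, vanishing at a fixed vertex, such that
\begin{equation}\label{eq:free}
\cE(f_n,g)=g(x_n)-g(y_n)\qquad\text{whenever }\cE(g,g)<\infty.
\end{equation}
Each $f_n$ is a unit potential, is harmonic outside $\{x_n,y_n\}$, and satisfies $\cE(f_n,\one_L)=1$.

Taking $I=[f_n(x),f_n(x)+\eta]$ and letting $\eta\to0$ gives $\sum_{y\sim x}(f_n(y)-f_n(x))_+\le1$. The same holds for the negative parts, so $\Gamma(f_n)\le1$. A subsequence therefore converges pointwise to a harmonic unit potential $f$ with $\cE(f,\one_L)=1$. Put $M:=\sup\sqrt{\Gamma(f)}\le1$. The last identity gives $1\le\sqrt2Mk$.

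We claim that $\Gamma(f)\equiv M^2$. By \eqref{eq:bochner}, $\Gamma(f)$ is subharmonic. Applying (P2) to $M^2-\Gamma(f)$ and to $(f-f(z))^2+2tM^2$ gives
\[
\Gamma(f)\le P_t\Gamma(f),\qquad P_t\bigl((f-f(z))^2\bigr)(z)\le2tM^2 .
\]
Choose $z$ with $\Gamma(f)(z)\ge M^2/2$. By Lemma~\ref{lem:average}, $|N_{\le r}(z)|\le267r/M$ for all $r\ge1$. So infinitely many pairs of consecutive spheres about $z$ have bounded total size. The edges joining the spheres of such pairs form disjoint cutsets of bounded size. By the Nash-Williams criterion \cite[Section 2.5]{LP}, $G$ is recurrent. A bounded subharmonic function on a recurrent graph is constant, which proves the claim.

By the claim and \eqref{eq:slab},
\begin{equation}\label{eq:proper}
\bigl|\{|f-a|\le\ell\}\bigr|\le2(\ell+\sqrt2M)/M^2 .
\end{equation}
For any vertex $x$, take $a=f(x)$ and $\ell=\sqrt2Mr$. This gives $|N_{\le r}(x)|\le2\sqrt2(r+1)/M\le4k(r+1)$.

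It remains to exclude three ends. Suppose that $W$ is finite and that $G-W$ has distinct infinite components $U_1,U_2,U_3$. Carry out the construction with $L=U_1$ and $y_n\in U_2$. For $g:=(f_n-\max_Wf_n)_+\one_{U_3}$, equation \eqref{eq:free} gives $\cE(g,g)\le\cE(f_n,g)=0$. Thus $f_n\le\max_Wf_n$ on $U_3$, and likewise $f_n\ge\min_Wf_n$ there. So $f$ is bounded on the infinite set $U_3$, contrary to \eqref{eq:proper}.
\end{proof}

\subsection{Vertex-connectivity}

Let $G$ be as in Theorem~\ref{thm:vertex}, and write $\delta:=\delta(G)$ and $k:=\kappa_v(G)$. Fix a set $S$ of $k$ vertices and a partition $V\setminus S=L\sqcup R$ into nonempty sets with no edge between them. For $y\in S$, put
\[
p_y:=|N(y)\cap L|,\qquad q_y:=|N(y)\cap R|,\qquad H_y:=\frac{p_yq_y}{p_y+q_y}.
\]
Both $p_y$ and $q_y$ are positive, by the minimality of $S$. As in \cite{HPS,CKL}, we apply the curvature condition to a test function at a vertex of the cut. The sharp constant comes from the choice of this vertex and of the values on $S$.

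Choose $x\in S$ maximizing $H_x$. Let $X$, $Y$, and $Z$ be the sets of neighbors of $x$ in $L$, $R$, and $S$, respectively. Write
\[
p:=|X|,\qquad q:=|Y|,\qquad z:=|Z|,\qquad n:=p+q,\qquad Q:=pqn.
\]
For $y\in Z$, define $t_y\in(-p,q)$ by $p_y(q-t_y)=q_y(p+t_y)$. By the choice of $x$,
\begin{equation}\label{eq:balance}
p_y(q-t_y)=q_y(p+t_y)=nH_y\le pq .
\end{equation}
Define $f$ by the following table, so that $f(x)=0$.
\[
\begin{array}{c|cccccc}
v&L\setminus X&X&y\in Z&S\setminus Z&Y&R\setminus Y\\ \hline
f(v)&2q&q&t_y&0&-p&-2p
\end{array}
\]
Put $T:=\sum_{y\in Z}t_y^2$. Then $2\Gamma(f)(x)=Q+T$ and $\Delta f(x)=\sum_{y\in Z}t_y$.

For $y\in Z$, let $C_y$ be the contribution to the double sum in \eqref{eq:expand} of the pairs $(y,v)$ with $v\notin S$, together with the pairs $(v,y)$ with $v\in X\cup Y$.

\begin{lemma}\label{lem:Cy}
We have $C_y\le5Q+nt_y^2/2$. Equality implies $N(y)\setminus S=X\cup Y$.
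\end{lemma}

\begin{proof}
Write $t:=t_y$, $i:=|N(y)\cap X|$, and $j:=|N(y)\cap Y|$. A neighbor of $y$ in $L\setminus X$ contributes $4(q-t)^2$. A neighbor in $X$ contributes
\[
(q-2t)^2+(t-2q)^2=4(q-t)^2+q^2+t^2.
\]
The same computation on the other side gives
\[
C_y=4p_y(q-t)^2+4q_y(p+t)^2+i(q^2+t^2)+j(p^2+t^2).
\]
By \eqref{eq:balance}, the first two terms sum to $4n^2H_y\le4Q$. By symmetry, assume $t\ge0$. Then $j\le q_y\le pq/(p+t)$, so
\[
(q-j)(p^2+t^2)\ge\frac{qt}{p+t}\cdot\frac{(p+t)^2}{2}\ge\frac{nt^2}{2}.
\]
The last inequality holds because $t<q$, and it is strict if $t>0$. Since $i\le p$, the last two terms of $C_y$ sum to at most $Q+nt^2-nt^2/2$. This proves the bound.

In case of equality, $t=0$, $i=p$, and $j=q$. Then \eqref{eq:balance} gives $p_y\le p$ and $q_y\le q$, so $N(y)\setminus S=X\cup Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
We bound the remaining pairs $(y,v)$ in the double sum of \eqref{eq:expand}.
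\begin{itemize}
\item Pairs with $y\in X\cup Y$ and $v\notin S\cup X\cup Y$ contribute zero.
\item Pairs inside $X$ or inside $Y$ contribute at most $p(p-1)q^2+q(q-1)p^2=2p^2q^2-Q$.
\item Pairs with $v\in S\setminus Z$ contribute at most $4(k-z)(Q+T)$.
\item Pairs inside $Z$ contribute at most $\sum_{y\ne v}(t_v-2t_y)^2=(5z-1)T-4(\Delta f(x))^2$.
\end{itemize}
Also, $d(x)=n+z$ and $d(y)\ge\delta$ for all $y$. Put $\sigma:=4k-1-\delta-2K$. Adding these estimates and those of Lemma~\ref{lem:Cy}, we obtain
\begin{align}
0\le4\Gamma_2(f)(x)-4K\Gamma(f)(x)
&\le\Bigl(\sigma-\frac{p^2+q^2}{n}\Bigr)Q+\Bigl(\sigma-\frac n2\Bigr)T-2(\Delta f(x))^2\notag\\
&\le\Bigl(\sigma-\frac n2\Bigr)(Q+T).\label{eq:final}
\end{align}
Thus
\[
2\sigma\ge n=d(x)-z\ge\delta-k+1,
\]
which gives $9k\ge3\delta+3+4K$, as required.

Now suppose that $K=0$ and $3k=\delta+1$. Then $\sigma=k$, so $n=2k$, $z=k-1$, and every estimate leading to \eqref{eq:final} is an equality. It follows that $p=q=k$, that $X$ and $Y$ are cliques, and that their vertices have degree $3k-1$. By Lemma~\ref{lem:Cy}, every $y\in S$ satisfies $N(y)\setminus S=X\cup Y$. Since $d(y)\ge3k-1$, the set $S$ is a clique too.

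Each vertex of $X$ has $k$ neighbors in $L\setminus X$. So $X$ is again a minimum vertex cut, and it separates $L\setminus X$ from $S\cup R$. Applying the previous paragraph to this cut, we find a $k$-clique $X'\subseteq L\setminus X$ such that the neighbors outside $X$ of each vertex of $X$ are exactly $X'\cup S$. Continuing in both directions produces disjoint $k$-cliques indexed by $\Z$, with consecutive cliques completely joined and no other edges leaving them. As $G$ is connected, $G\cong P_{\Z}[K_k]$. The converse is checked below.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

Cayley graphs of abelian groups have nonnegative curvature \cite{LY10,KKRT}. The graph $P_{\Z}[K_m]$ is a Cayley graph of $\Z\times\Z_m$, and it has degree $3m-1$. Deleting one of its layers disconnects it, so its vertex-connectivity is $m$ by the inequality just proved. This completes the proof of Theorem~\ref{thm:vertex}.

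For Theorem~\ref{thm:main}, let $A$ and $B$ be distinct copies of $K_m$ in the Cartesian product of the two-way infinite path with $K_m$, where $m\ge2$. This is again an abelian Cayley graph. Here $\kappa(A,B)=m$, while $|A|/(1+\diam A)=m/2$.

More generally, let $G$ have nonnegative curvature and degrees at most $D$. Let $r\ge1$ be an integer and $\operatorname{dist}(x,y)\ge3r$. For $r\le j<2r$, the edge boundaries of the balls $N_{\le j}(x)$ are disjoint, and each separates $N_{\le r}(x)$ from $N_{\le r}(y)$. One of them has at most $D|N_{\le2r}(x)|/r$ edges. By the doubling theorem of \cite{GHH}, $|N_{\le2r}(x)|\le C(D)|N_{\le r}(x)|$. The same applies at $y$. Together with Theorem~\ref{thm:main}, this gives
\[
\frac1{1800}\ \le\ \frac{r\,\kappa\bigl(N_{\le r}(x),N_{\le r}(y)\bigr)}{\min\{|N_{\le r}(x)|,\,|N_{\le r}(y)|\}}\ \le\ D\,C(D).
\]
Thus, in every such graph and at every scale, the minimum cut between two distant balls is determined up to constants by their volumes.

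\end{document}
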